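\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[An elementary proof for the Navier-Stokes-Maxwell system]{An elementary proof of wellposedness for the Navier-Stokes-Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

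\begin{abstract}
We give a short proof of the theorem of Germain, Ibrahim and Masmoudi on the incompressible Navier-Stokes-Maxwell system with Ohm's law. Data in $L^2\times L^2_{\log}\times L^2_{\log}$ in dimension two, or in $(\dot H^{1/2})^3$ in dimension three, generate a unique local mild solution, which is global when the data are small. We take the norms in time at each fixed frequency. The Lorentz force is then controlled by one Schur test, and neither paraproducts nor Besov spaces are needed. A single contraction covers both dimensions, and large as well as small data.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the Cauchy problem for the Navier-Stokes-Maxwell system
\begin{equation}\label{NSM}
\left\{
\begin{array}{rcl}
\partial_t v+v\cdot\nabla v-\Delta v+\nabla p&=&j\times B\\
\partial_tE-\curl B&=&-j\\
\partial_tB+\curl E&=&0\\
\div v=\div B&=&0\\
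E+v\times B&=&j,
\end{array}
\right.
\end{equation}
with $(v,E,B)_{|t=0}=(v^0,E^0,B^0)$. It describes a conducting fluid with velocity $v$ and pressure $p$, together with its electric field $E$ and magnetic field $B$. Ohm's law determines the current $j$, which acts on the fluid through the Lorentz force $j\times B$. The viscosity and the constant in Ohm's law are normalized to one, as in \cite{GIM}. The space variable ranges over $\R^d$ with $d=2$ or $3$, and all vector fields have three components. When $d=2$ we read $\nabla$ as $(\partial_1,\partial_2,0)$ and a frequency $\xi$ as $(\xi_1,\xi_2,0)$.

Smooth decaying solutions satisfy
$$
\frac12\frac{d}{dt}\|(v,E,B)\|_{L^2}^2+\|\nabla v\|_{L^2}^2+\|j\|_{L^2}^2=0.
$$
This balance gives no compactness for $B$, so most constructions of solutions assume more than finite energy. In the plane, Masmoudi \cite{M} obtained global solutions for large data in $L^2\times H^\sigma\times H^\sigma$, $\sigma>0$; see Miao and Zheng \cite{MZ} for later work at lower regularity. Ibrahim and Keraani \cite{IK} built small global solutions for $d=2,3$, with $v^0$ in the Besov space $\dot B^{d/2-1}_{2,1}$. Germain, Ibrahim and Masmoudi \cite{GIM} replaced this space by $\dot H^{d/2-1}$ and also treated large data locally in time. Their proof uses Bony's decomposition, parabolic estimates in Chemin-Lerner spaces \cite{CL}, and the explicit propagator of the damped wave equation. For large data, it perturbs a regular solution, which has to be constructed separately along the lines of \cite{IY}.

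Two later works streamline parts of this theory. Ars\'enio and Gallagher \cite{AG}, who study finite energy solutions, avoid Chemin-Lerner spaces through a maximal parabolic estimate in Besov spaces, combined with paradifferential product laws. Houamed, Ibrahim and Said-Houari \cite{HIS} prove the small data result for all $d\geq3$, uniformly in the speed of light, by compactness and a sharp bound for the heat flow in $L^2_t\dot B^{d/2}_{2,1}$.

Here we prove the whole theorem of \cite{GIM} with no tool deeper than the Sobolev and Hausdorff-Young inequalities. Its statement requires two definitions.

\begin{defi}\label{def:mild}
Let $\cP$ be the Leray projection and $s=\frac d2-1$. A mild solution of \eqref{NSM} on $[0,T]$ is a triple $\Gamma=(v,E,B)\in C([0,T];\dot H^{s})$ with $\div v=\div B=0$ and
$$
\Gamma(t)=e^{t\cA}\Gamma^0+\int_0^te^{(t-t')\cA}\mathcal N(\Gamma(t'))\,dt',
$$
where $\Gamma^0=(v^0,E^0,B^0)$, $j=E+v\times B$ and
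$$
\cA=\begin{pmatrix}\Delta&0&0\\0&-I&\curl\\0&-\curl&0\end{pmatrix},
\qquad
\mathcal N(\Gamma)=\begin{pmatrix}\cP\big(j\times B-\div(v\otimes v)\big)\\-v\times B\\0\end{pmatrix}.
$$
\end{defi}

\begin{defi}\label{def:spaces}
A weight $\rho(\xi)$ defines a space $Y$, normed by $\|\rho\hat\phi\|_{L^2}$, and a space $\tilde L^\infty_TY$, normed by
$$
\|\phi\|_{\tilde L^\infty_TY}^2=\sum_{q\in\Z}\big\|\mathbf 1_{\{2^q\leq|\xi|<2^{q+1}\}}\,\rho\hat\phi\big\|_{L^\infty(0,T;L^2)}^2 .
$$
The weight $|\xi|^a$ gives $\dot H^a$. The weight equal to $|\xi|^a$ for $|\xi|\leq1$ and to $|\xi|^b$ for $|\xi|\geq1$ gives $\dot H^{a,b}$. We call $X$ the space given by
$$
w(\xi)=\sqrt{\log(e+|\xi|)}\quad\text{if }d=2,\qquad w(\xi)=\sqrt{|\xi|}\quad\text{if }d=3.
$$
\end{defi}

By Plancherel's theorem these norms are equivalent to their Littlewood-Paley versions in \cite{GIM}. In the notation of that paper, $\dot H^s\times X\times X$ is $L^2\times L^2_{\log}\times L^2_{\log}$ for $d=2$, and $\dot H^{\frac12}\times\dot H^{\frac12}\times\dot H^{\frac12}$ for $d=3$.

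\begin{thm}[Germain, Ibrahim and Masmoudi]\label{MAIN}
Let $d\in\{2,3\}$, $s=\frac d2-1$, and let $\Gamma^0\in\dot H^s\times X\times X$ satisfy $\div v^0=\div B^0=0$.
\begin{itemize}
\item For some $T>0$, system \eqref{NSM} has exactly one mild solution on $[0,T]$ with data $\Gamma^0$ such that
\begin{equation}\label{class}
\begin{split}
&v\in\tilde L^\infty_T\dot H^{s}\cap L^2(0,T;\dot H^{\frac d2}\cap L^\infty),\\
&E\in\tilde L^\infty_TX\cap L^2(0,T;X),\\
&B\in\tilde L^\infty_TX\cap L^2(0,T;\dot H^{\frac d2,\frac d2-1}).
\end{split}
\end{equation}
\item If $\Gamma^0$ is small enough in $\dot H^s\times X\times X$, the same holds with $T=\infty$.
\end{itemize}
\end{thm}

The proof gives uniqueness in a larger class: it is enough that $v\in L^2(0,T;\dot H^{d/2}\cap L^\infty)$ and $B\in L^\infty(0,T;X)$.

The main difficulty is to bound in $L^2_tL^\infty_x$ the velocity produced by $j\times B$. We take the time norms of $\hat j(\cdot,\xi)$ and $\hat B(\cdot,\xi)$ before integrating in $\xi$. What is left is a time-independent bilinear form with the positive kernel
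$$
\frac1{|\zeta+\eta|\,\big(|\zeta+\eta|+\min(1,|\eta|)\big)} .
$$
A Schur test bounds this form, and the one integral to be computed produces the weight $w$ in both dimensions. Positivity also allows us to use dominated convergence, which shows that the response of the fluid to the current is small on short time intervals, however large $B$ is. Large data therefore need no splitting and no auxiliary regular solution.

Several ingredients are borrowed. Time-independent majorants of the Fourier transform were used for the Navier-Stokes equations by Le Jan and Sznitman \cite{LS}; see also \cite{LR2}. For \eqref{NSM}, linear estimates at fixed frequency appear in the time-periodic theory of \cite{ILM}. The choice of $L^2_t(\dot H^{d/2}\cap L^\infty)$ for the velocity is that of \cite{GIM}, and the use of the decay of $B$ goes back to \cite{IK}. We obtain this decay from a cross term, following the energy method in Fourier space of \cite{UKS}; the same cross term is used in \cite{HIS}. Our contribution is the treatment of the Lorentz force just described, and the single fixed point argument that results from it.

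Section \ref{sec:not} introduces the norms. Section \ref{sec:est} contains the linear estimates and states the nonlinear ones, from which Theorem \ref{MAIN} is deduced in Section \ref{sec:proof}. The nonlinear estimates are proved in the appendix.

\section{Notations and functional spaces}\label{sec:not}

We write $a\lesssim b$ for $a\leq Cb$, where $C$ never depends on $T\in(0,\infty]$. We abbreviate $L^r(0,T;Y)$ to $L^r_TY$, and $[0,T]$ means $[0,\infty)$ if $T=\infty$. The Fourier transform acts in $x$ and is unitary. We set
$$
m(\xi)=\min(1,|\xi|),\qquad\|u\|_V=\|u\|_{L^\infty}+\|u\|_{\dot H^{d/2}}.
$$
The norm $\|\cdot\|_V$ is only applied to elements of $\dot H^s$. Note that $w\geq|\xi|^s$, so that $X\subset\dot H^s$.

We use two classical facts (see for instance \cite{BCD}). The first is the Sobolev embedding $\dot H^\sigma\subset L^{2d/(d-2\sigma)}$ for $0\leq\sigma<\frac d2$. The second is the Hausdorff-Young inequality $\|\hat\phi\|_{L^{p'}}\lesssim\|\phi\|_{L^p}$ for $1\leq p\leq2$. Elements of these Sobolev spaces have their Fourier transform in $L^1+L^2$. For any two of them, therefore, $\widehat{\phi\psi}=(2\pi)^{-d/2}\hat\phi*\hat\psi$, and the integral converges absolutely almost everywhere. Since $L^d\cdot L^d\subset L^{d/2}$ and $L^{2d}\cdot L^{2d/(d-1)}\subset L^2$, the two facts give
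\begin{align}
\|f*g\|_{L^{d/(d-2)}}&\lesssim\big\||\xi|^{s}f\big\|_{L^2}\big\||\xi|^{s}g\big\|_{L^2},\label{conv1}\\
\|f*g\|_{L^2}&\lesssim\big\||\xi|^{\frac{d-1}2}f\big\|_{L^2}\big\||\xi|^{\frac12}g\big\|_{L^2},\label{conv2}
\end{align}
where $d/(d-2)=\infty$ if $d=2$.

For a function $\phi(t,x)$, put
$$
[\phi]_r(\xi)=\|\hat\phi(\cdot,\xi)\|_{L^r(0,T)}.
$$
Fubini's theorem and Minkowski's inequality give
\begin{equation}\label{fub}
\|\phi\|_{L^2_TX}=\|w[\phi]_2\|_{L^2},\qquad\|\phi\|_{L^2_TL^\infty}\leq\|[\phi]_2\|_{L^1}.
\end{equation}
Let $\cZ_T=\cZ^v_T\times\cZ^E_T\times\cZ^B_T$ be the Banach space of triples $(v,E,B)$ whose Fourier transform is continuous in $t\in[0,T]$ for almost every $\xi$, and for which the following norms are finite:
\begin{align*}
\|v\|_{\cZ^v_T}&=\big\||\xi|^s[v]_\infty\big\|_{L^2}+\|v\|_{L^2_TV},\\
\|E\|_{\cZ^E_T}&=\big\|w\,([E]_\infty+[E]_2)\big\|_{L^2},\\
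\|B\|_{\cZ^B_T}&=\big\|w\,([B]_\infty+m[B]_2)\big\|_{L^2}.
\end{align*}
Every element of $\cZ_T$ satisfies \eqref{class}. Indeed, $\|\phi\|_{\tilde L^\infty_TY}\leq\|\rho[\phi]_\infty\|_{L^2}$ in Definition \ref{def:spaces}, and the weight of $\dot H^{\frac d2,\frac d2-1}$ is $m|\xi|^s\leq mw$. By dominated convergence, we also have $\cZ_T\subset C([0,T];\dot H^s\times X\times X)$.

\section{Linear and nonlinear estimates}\label{sec:est}

All the source terms below have Fourier transforms that are locally integrable in $(t,\xi)$. By Fubini's theorem, their Duhamel integrals can thus be computed by solving an ordinary differential equation for almost every $\xi$. We write
$$
\cD f(t)=\int_0^te^{(t-t')\Delta}\cP f(t')\,dt'.
$$
The $L^2_TL^\infty$ bound in the first lemma is known \cite{LR1,CG,GIM}. We include a direct proof.

\begin{lemm}[Heat equation]\label{heat}
We have
$$
\|e^{t\Delta}u^0\|_{\cZ^v_T}\lesssim\|u^0\|_{\dot H^s},\qquad\|\cD f\|_{\cZ^v_T}\lesssim\|f\|_{L^1_T\dot H^s}.
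$$
\end{lemm}

\begin{proof}
Let $u=e^{t\Delta}u^0$. Both $[u]_\infty$ and $|\xi|[u]_2$ are at most $|\hat u^0|$, so only the $L^2_TL^\infty$ norm remains. Since $\int e^{-t|\xi|^2}|\xi|^{1-d}d\xi=Ct^{-1/2}$, the Cauchy-Schwarz inequality gives
$$
\|u(t)\|_{L^\infty}^2\leq\Big(\int e^{-t|\xi|^2}|\hat u^0|\,d\xi\Big)^2\lesssim\int t^{-\frac12}e^{-t|\xi|^2}|\xi|^{d-1}|\hat u^0|^2\,d\xi .
$$
The integral of the right side over $t>0$ is $\sqrt\pi\,\|u^0\|_{\dot H^s}^2$. This proves the first bound. The second follows from it by Minkowski's inequality and $[\cD f]_\infty\leq[f]_1$.
\end{proof}

\begin{lemm}[Maxwell's equations]\label{maxwell}
Let $E^0,B^0\in X$ with $\div B^0=0$, and let $G\in L^2_TX$. The solution of
$$
\partial_tE-\curl B+E=G,\qquad\partial_tB+\curl E=0,\qquad(E,B)_{|t=0}=(E^0,B^0)
$$
given by Duhamel's formula satisfies $\div B=0$ and
$$
\|E\|_{\cZ^E_T}+\|B\|_{\cZ^B_T}\lesssim\|E^0\|_X+\|B^0\|_X+\|G\|_{L^2_TX}.
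$$
\end{lemm}

\begin{proof}
By monotone convergence we may assume $T<\infty$. Fix $\xi$ and let $\Omega$ be the Hermitian matrix $z\mapsto i\xi\times z$. Then $\partial_t\hat E=\Omega\hat B-\hat E+\hat G$ and $\partial_t\hat B=-\Omega\hat E$. In particular $\xi\cdot\hat B$ remains zero, so $|\Omega\hat B|=|\xi||\hat B|$. We compute
\begin{align*}
\partial_t\big(|\hat E|^2+|\hat B|^2\big)&=2\Re\langle\hat G-\hat E,\hat E\rangle\leq|\hat G|^2-|\hat E|^2,\\
\partial_t\Re\langle\hat E,\Omega\hat B\rangle&=|\xi|^2|\hat B|^2-|\Omega\hat E|^2+\Re\langle\hat G-\hat E,\Omega\hat B\rangle.
\end{align*}
Let $a=(|\hat E^0|^2+|\hat B^0|^2+[G]_2^2)^{1/2}$. By the first line, $[E]_\infty$, $[B]_\infty$ and $[E]_2$ are at most $a$. Integrating the second line over $(0,T)$, we find that $y=|\xi|[B]_2$ satisfies
$$
y^2\leq2|\xi|a^2+|\xi|^2a^2+2ay .
$$
Hence $y\leq(2+|\xi|)a$, and so $m[B]_2\leq3a$. It remains to multiply by $w$ and take the $L^2$ norm in $\xi$.
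\end{proof}

We denote by $\cM G$ the solution $(E,B)$ of Lemma \ref{maxwell} with zero initial data. The next two propositions handle all the nonlinear terms.

\begin{prop}[Product law]\label{product}
Let $u,u'\in\dot H^s$ have finite $V$ norm, and let $\phi\in X$. Then
$$
\|u\phi\|_X\lesssim\|u\|_V\|\phi\|_X,\qquad\|u\cdot\nabla u'\|_{\dot H^s}\lesssim\|u\|_V\|u'\|_V .
$$
\end{prop}

Integrating in time and using Lemma \ref{heat}, we get
\begin{align}
\|u\times B\|_{L^2_TX}&\lesssim\|u\|_{L^2_TV}\|B\|_{L^\infty_TX}\leq\|u\|_{L^2_TV}\|B\|_{\cZ^B_T},\label{ohm}\\
\|\cD(u\cdot\nabla u')\|_{\cZ^v_T}&\lesssim\|u\|_{L^2_TV}\|u'\|_{L^2_TV}.\label{convection}
\end{align}

\begin{prop}[Lorentz force]\label{lorentz}
For $B\in\cZ^B_T$, let $\lambda_T(B)$ be the norm of the linear map $j\mapsto\cD(j\times B)$ from $L^2_TX$ to $\cZ^v_T$. Then
\begin{equation}\label{lor1}
\lambda_T(B)\lesssim\|B\|_{\cZ^B_T}.
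\end{equation}
Moreover, for each fixed $B\in\cZ^B_\infty$,
\begin{equation}\label{lor2}
\lambda_T(B)\to0\quad\text{as }T\to0 .
\end{equation}
\end{prop}

Both propositions are proved in Section \ref{sec:app}.

\section{Proof of Theorem \ref{MAIN}}\label{sec:proof}

\subsection{Local and global existence}
Write $\|\Gamma^0\|$ for the norm in $\dot H^s\times X\times X$, and let $\Gamma^\ell=(v^\ell,E^\ell,B^\ell)=e^{t\cA}\Gamma^0$. Lemmas \ref{heat} and \ref{maxwell} give $\|\Gamma^\ell\|_{\cZ_\infty}\lesssim\|\Gamma^0\|$. By Proposition \ref{lorentz}, the quantity
$$
\varepsilon(T)=\|v^\ell\|_{L^2_TV}+\|E^\ell\|_{L^2_TX}+\lambda_T(B^\ell)
$$
therefore satisfies
\begin{equation}\label{eps}
\varepsilon(\infty)\lesssim\|\Gamma^0\|\qquad\text{and}\qquad\lim_{T\to0}\varepsilon(T)=0 .
\end{equation}
For $\Gamma=(v,E,B)\in\cZ_T$, set $j=E+v\times B$ and define $\Phi(\Gamma)=(\tilde v,\tilde E,\tilde B)$ by
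\begin{align*}
\tilde v&=v^\ell+\cD(j\times B-v\cdot\nabla v),\\
(\tilde E,\tilde B)&=(E^\ell,B^\ell)-\cM(\tilde v\times B).
\end{align*}
The second line uses the new velocity $\tilde v$. This passes the smallness gained in the first line on to the electromagnetic field, even when $B$ is large.

At a fixed point, $v$ and $B$ are divergence free, and so $v\cdot\nabla v=\div(v\otimes v)$. The fixed points of $\Phi$ are thus exactly the mild solutions in $\cZ_T$ with data $\Gamma^0$.

\begin{claim}\label{contraction}
For every $R\geq1$ there is $\delta\in(0,1)$ with the following property. If $\|\Gamma^0\|\leq R$, $T\in(0,\infty]$ and $\varepsilon(T)\leq\delta^2$, then $\Phi$ is a contraction of the ball
$$
\mathbb B_T=\{\Gamma\in\cZ_T:\ \|\Gamma-\Gamma^\ell\|_{\cZ_T}\leq\delta\}.
$$
\end{claim}

Both existence statements follow from the claim, \eqref{eps} and Banach's fixed point theorem. For arbitrary data, take $R=\max(1,\|\Gamma^0\|)$ and $T$ small. For small data, take $R=1$ and $T=\infty$.

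\begin{proof}[Proof of the claim]
In this proof the implicit constants may depend on $R$, but not on $\delta$. Let $\Gamma\in\mathbb B_T$. As $\lambda_T$ is a seminorm, \eqref{lor1} and the assumption on $\varepsilon(T)$ give
$$
\|B\|_{\cZ^B_T}\lesssim1,\qquad\|v\|_{L^2_TV}+\|E\|_{L^2_TX}+\lambda_T(B)\lesssim\delta .
$$
Then $\|j\|_{L^2_TX}\lesssim\delta$ by \eqref{ohm}, and with \eqref{convection} we obtain
$$
\|\tilde v-v^\ell\|_{\cZ^v_T}\lesssim\lambda_T(B)\|j\|_{L^2_TX}+\|v\|_{L^2_TV}^2\lesssim\delta^2 .
$$
Since $\varepsilon(T)\leq\delta^2$, it follows that $\|\tilde v\|_{L^2_TV}\lesssim\delta^2$. By \eqref{ohm} and Lemma \ref{maxwell},
\begin{equation}\label{into}
\|\Phi(\Gamma)-\Gamma^\ell\|_{\cZ_T}\lesssim\delta^2 .
\end{equation}

Now let $\Gamma_1,\Gamma_2\in\mathbb B_T$ and $\gamma=\|\Gamma_1-\Gamma_2\|_{\cZ_T}$. By \eqref{ohm}, $\|j_1-j_2\|_{L^2_TX}\lesssim\gamma$. Hence
\begin{align*}
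\|\tilde v_1-\tilde v_2\|_{\cZ^v_T}
&\lesssim\lambda_T(B_1)\|j_1-j_2\|_{L^2_TX}+\lambda_T(B_1-B_2)\|j_2\|_{L^2_TX}\\
&\qquad+\big(\|v_1\|_{L^2_TV}+\|v_2\|_{L^2_TV}\big)\|v_1-v_2\|_{L^2_TV}\\
&\lesssim\delta\gamma .
\end{align*}
The two Maxwell sources differ by $(\tilde v_1-\tilde v_2)\times B_1+\tilde v_2\times(B_1-B_2)$, whose norm in $L^2_TX$ is $\lesssim\delta\gamma$ by \eqref{ohm}. Lemma \ref{maxwell} now yields
\begin{equation}\label{lip}
\|\Phi(\Gamma_1)-\Phi(\Gamma_2)\|_{\cZ_T}\lesssim\delta\gamma .
\end{equation}
For $\delta$ small in terms of $R$, \eqref{into} and \eqref{lip} prove the claim.
\end{proof}

\subsection{Uniqueness}
Let $\Gamma$ be a mild solution on $[0,T]$ with data $\Gamma^0$, such that $v\in L^2_TV$ and $B\in L^\infty_TX$. Every solution satisfying \eqref{class} is of this kind. By \eqref{ohm}, $v\times B\in L^2_TX$. Lemma \ref{maxwell} then shows that $(E,B)\in\cZ^E_T\times\cZ^B_T$, and in particular $j\in L^2_TX$. By \eqref{convection} and \eqref{lor1}, $v\in\cZ^v_T$. Thus $\Gamma\in\cZ_T$. On a shorter interval $[0,\tau]$, the same estimates give
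$$
\|\Gamma-\Gamma^\ell\|_{\cZ_\tau}\lesssim\|v\times B\|_{L^2_\tau X}+\|v\|_{L^2_\tau V}^2+\|B\|_{\cZ^B_T}\|j\|_{L^2_\tau X},
$$
and the right side tends to $0$ with $\tau$.

For small $\tau$, two such solutions are therefore fixed points of $\Phi$ in $\mathbb B_\tau$. By Claim \ref{contraction}, they coincide on $[0,\tau]$. Let $t_*$ be the supremum of the times up to which they coincide, and suppose that $t_*<T$. Both solutions are continuous with values in $\dot H^s\times X\times X$, so they take the same value in this space at $t_*$. Restarting the argument at $t_*$ gives a contradiction. This completes the proof of Theorem \ref{MAIN}. \qed

\section{Appendix: Proof of Propositions \ref{product} and \ref{lorentz}}\label{sec:app}

\begin{proof}[Proof of Proposition \ref{product}]
We commute $u$ with the Fourier multiplier $w(D)$, in the spirit of Kato and Ponce \cite{KP}. As functions of $|\xi|$, $w^2$ is nondecreasing and $w^2/|\xi|$ is nonincreasing. So $w(\xi)^2/w(\eta)^2$ lies between $1$ and $|\xi|/|\eta|$, and
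$$
|w(\xi)-w(\eta)|^2\leq|w(\xi)^2-w(\eta)^2|\leq\frac{|\xi-\eta|}{|\eta|}\,w(\eta)^2 .
$$
The Fourier transform of $w(D)(u\phi)-u\,w(D)\phi$ is therefore bounded pointwise by
$$
\big(|\cdot|^{\frac12}|\hat u|\big)*\big(|\cdot|^{-\frac12}w|\hat\phi|\big).
$$
By \eqref{conv2}, its $L^2$ norm is $\lesssim\|u\|_{\dot H^{d/2}}\|\phi\|_X$. Since $\|u\,w(D)\phi\|_{L^2}\leq\|u\|_{L^\infty}\|\phi\|_X$, the first estimate follows. For $d=3$ we have $X=\dot H^s$, so the second estimate follows from the first with $\phi=\nabla u'$. For $d=2$ it is H\"older's inequality.
\end{proof}

The proof of Proposition \ref{lorentz} rests on the following inequality.

\begin{lemm}[Schur test]\label{schur}
Let $k(\zeta,\eta)=|\zeta+\eta|^{-1}\big(|\zeta+\eta|+m(\eta)\big)^{-1}$. For all measurable $f,g\geq0$,
$$
\iint k(\zeta,\eta)f(\zeta)g(\eta)\,d\zeta\,d\eta\lesssim\|wf\|_{L^2}\|wg\|_{L^2}.
$$
\end{lemm}

\begin{proof}
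Fix $\eta\neq0$, and put $\theta=\eta/|\eta|$ and $\mu=m(\eta)/|\eta|=\min(1,1/|\eta|)$. The substitution $\zeta+\eta=|\eta|y$ gives
$$
\int k(\zeta,\eta)\frac{|\eta|^{d-1}}{|\zeta|^{d-1}}\,d\zeta=|\eta|^{d-2}\int\frac{dy}{|y|\,(|y|+\mu)\,|y-\theta|^{d-1}} .
$$
On $|y|\geq\frac12$ the integrand is at most $|y|^{-2}|y-\theta|^{1-d}$, whose integral there is a finite constant. On $|y|<\frac12$ we have $|y-\theta|\geq\frac12$. Hence
\begin{equation}\label{row}
\int k(\zeta,\eta)\frac{|\eta|^{d-1}}{|\zeta|^{d-1}}\,d\zeta\lesssim|\eta|^{d-2}\Big(1+\int_0^{1/2}\frac{r^{d-2}}{r+\mu}\,dr\Big)\lesssim w(\eta)^2,
\end{equation}
because the integral in $r$ is at most $\frac12$ if $d=3$, and equals $\log(1+\frac1{2\mu})$ if $d=2$.

Since $m(\zeta)\leq m(\eta)+|\zeta+\eta|$, we have $k(\zeta,\eta)\leq2k(\eta,\zeta)$. By the Cauchy-Schwarz inequality, the double integral of the lemma is thus at most
$$
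\Big(2\iint k(\eta,\zeta)\frac{|\zeta|^{d-1}}{|\eta|^{d-1}}f(\zeta)^2\,d\eta\,d\zeta\Big)^{\frac12}
\Big(\iint k(\zeta,\eta)\frac{|\eta|^{d-1}}{|\zeta|^{d-1}}g(\eta)^2\,d\zeta\,d\eta\Big)^{\frac12}.
$$
We conclude by applying \eqref{row} to each factor.
\end{proof}

\begin{rema}
For $d=3$ the term $m(\eta)$ can be dropped. The lemma is then the Fourier form of Kato's inequality $\int|\phi|^2|x|^{-1}dx\lesssim\|\phi\|_{\dot H^{1/2}}^2$, and the proof above is a classical one (see for instance \cite{LY}). For $d=2$ the kernel $|\zeta+\eta|^{-2}$ is not locally integrable. The term $m(\eta)$, which comes from the decay of $B$, cuts off the divergence and leaves the logarithm that defines $L^2_{\log}$.
\end{rema}

\begin{proof}[Proof of Proposition \ref{lorentz}]
Let $\|j\|_{L^2_TX}=1$ and $N=\|B\|_{\cZ^B_T}$, and set
$$
u=\cD(j\times B),\qquad U=[u]_2,\qquad h=[j]_2*[B]_\infty .
$$
By Minkowski's inequality, \eqref{conv1} and $|\xi|^s\leq w$,
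\begin{equation}\label{h}
[j\times B]_2\leq h,\qquad\|h\|_{L^{d/(d-2)}}\lesssim N .
\end{equation}
For almost every $\xi$, the function $\hat u(\cdot,\xi)$ is therefore continuous and solves
\begin{equation}\label{ode}
\partial_t\hat u+|\xi|^2\hat u=F,\qquad\hat u(0,\xi)=0,\qquad\text{with }\|F(\cdot,\xi)\|_{L^2(0,T)}\leq h(\xi),
\end{equation}
where $F$ is the Fourier transform of $\cP(j\times B)$.

\medskip
\noindent\underline{The $L^2_TL^\infty$ norm.} We start from
$$
|\hat u(t,\xi)|\leq\int_{\R^d}\int_0^te^{-(t-t')|\xi|^2}|\hat j(t',\xi-\eta)|\,|\hat B(t',\eta)|\,dt'\,d\eta .
$$
The $L^1$ and $L^2$ norms of $t\mapsto e^{-t|\xi|^2}$ on $(0,\infty)$ are at most $|\xi|^{-2}$ and $|\xi|^{-1}$. We estimate the inner integral in $L^2(0,T)$ by Young's inequality, as $L^1*L^2$ or as $L^2*L^1$, and keep the better bound. This gives
$$
U(\xi)\leq\int[j]_2(\xi-\eta)\,K_T(\xi,\eta)\,d\eta,\qquad
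K_T(\xi,\eta)=\min\Big(\frac{[B]_\infty(\eta)}{|\xi|^2},\frac{[B]_2(\eta)}{|\xi|}\Big).
$$
Define
$$
H_T(\zeta)=\int K_T(\zeta+\eta,\eta)\,d\eta,\qquad\kappa_T=\|H_T/w\|_{L^2}.
$$
These depend on $B$ but not on $j$. By \eqref{fub} and the Cauchy-Schwarz inequality,
\begin{equation}\label{L1}
\|u\|_{L^2_TL^\infty}\leq\|U\|_{L^1}\leq\int[j]_2\,H_T\,d\zeta\leq\kappa_T .
\end{equation}
Let $b=[B]_\infty+m[B]_2$, so that $\|wb\|_{L^2}=N$. By the definition of $K_T$,
$$
\big(|\xi|^2+m(\eta)|\xi|\big)K_T(\xi,\eta)\leq b(\eta),
$$
that is, $K_T(\zeta+\eta,\eta)\leq k(\zeta,\eta)b(\eta)$. Lemma \ref{schur} and duality give
\begin{equation}\label{kappa}
\kappa_T\lesssim N .
\end{equation}

\medskip
\noindent\underline{The Sobolev norms.} Young's inequality applied to \eqref{ode} gives $|\xi|^2U\leq h$. Taking the scalar product of \eqref{ode} with $\hat u$ gives $[u]_\infty^2\leq2hU$. Since $|\xi|^{d-2}U=(|\xi|^2U)^{\frac d2-1}U^{2-\frac d2}$, H\"older's inequality yields
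\begin{align*}
\int|\xi|^{d-2}\big([u]_\infty^2+|\xi|^2U^2\big)\,d\xi
&\leq3\int|\xi|^{d-2}hU\,d\xi\leq3\int h^{\frac d2}U^{2-\frac d2}\,d\xi\\
&\leq3\,\|h\|_{L^{d/(d-2)}}^{\frac d2}\|U\|_{L^1}^{2-\frac d2}.
\end{align*}
The left side equals $\||\xi|^s[u]_\infty\|_{L^2}^2+\|u\|_{L^2_T\dot H^{d/2}}^2$. Together with \eqref{h} and \eqref{L1}, this shows that
\begin{equation}\label{final}
\lambda_T(B)\lesssim\kappa_T+N^{\frac d4}\kappa_T^{1-\frac d4}.
\end{equation}
Now \eqref{lor1} follows from \eqref{kappa}.

\medskip
\noindent\underline{Short times.} Let $B\in\cZ^B_\infty$. Then $N\leq\|B\|_{\cZ^B_\infty}$ and $K_T\leq K_\infty$ for all $T$, and $H_\infty/w\in L^2$ by \eqref{kappa}. Moreover,
$$
K_T(\xi,\eta)\leq\sqrt T\,|\xi|^{-1}\sup_{t\geq0}|\hat B(t,\eta)| ,
$$
and the supremum is finite for almost every $\eta$. By dominated convergence in $\eta$, $H_T(\zeta)\to0$ as $T\to0$ wherever $H_\infty(\zeta)<\infty$, hence almost everywhere. By dominated convergence in $\zeta$, $\kappa_T\to0$. Since $d<4$, \eqref{final} gives \eqref{lor2}.
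\end{proof}

\end{document}
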